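# Time-dependent generalized-active-space configuration interaction with expanding orbitals: photoionization dynamics in a polylogarithmic basis

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many active orbitals are needed to follow a laser-driven atom or molecule up to time $T$ in the time-dependent generalized-active-space configuration-interaction (TD-GASCI) method [S. Bauch, L. K. Sørensen, and L. B. Madsen, Phys. Rev. A **90**, 062508 (2014)]. For soft-Coulomb models in $d$ dimensions, the original scheme converges root-exponentially below the double-ionization threshold. Once double ionization occurs, every time-independent active space needs at least of order $T$ orbitals. Every time-dependent one needs at least of order $(\ln T)^d$. We then add explicit, freely expanding orbitals and prove that the wave function, with all multiple continua, converges uniformly on $[0,T]$, provided the populated bound states decay exponentially. The number of added orbitals is a power of $\ln T$ with exponent arbitrarily close to the optimal value $d$. The entire basis is polylogarithmic in $T$ for soft-Coulomb systems with any number of electrons, and for the ionized part of three-dimensional helium with Coulomb interactions. All results are analytical.

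## I. INTRODUCTION

Experiments with short and strong light pulses detect electrons long after the pulse has passed, often several in coincidence. A calculation must therefore describe correlation near the nuclei and also follow the outgoing wave packets for long times. The growth of the orbital basis with the propagation time $T$ is the subject of this work.

One family of methods uses fixed orbitals and restricts their occupation [1,2]. The TD-GASCI approach of Bauch, Sørensen, and Madsen [1] combines a complete active space of $K$ orbitals with single excitations into a large grid, a scheme denoted CAS$^*(N,K)$. These authors demonstrated convergence in $K$ numerically for one-dimensional soft-Coulomb models and compared several orbital sets. They left open how the orbitals should be chosen for a general time-dependent problem. The method has since been applied to enhanced ionization and to three-dimensional molecules [3,4]. A second family optimizes the orbitals during the propagation. It includes multiconfigurational time-dependent Hartree-Fock (MCTDHF) [5] and its restricted variants [6–8].

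Rigorous error bounds are available for variational dynamics [9,10] and for time-independent sparse-grid and grid discretizations of the Coulomb problem [11,12]. We know of no convergence rate for TD-GASCI, and of no result that fixes the growth of $K$ with $T$ for an ionizing many-electron system.

In this paper we prove such a rate and identify where fixed orbitals fail. We then remove the failure with a modified basis whose size grows polylogarithmically instead of linearly in $T$. Table I summarizes the results.

Letting the basis expand with the photoelectrons is not a new idea. It underlies time-scaled coordinates [13–15], and moving Hermite functions are standard in semiclassical dynamics [16]. Our contributions are the convergence proof, the orbital count, and the matching lower bound.

| Situation | Active orbitals | Result |
|---|---|---|
| Fixed orbitals, soft-Coulomb, below the double-ionization threshold, error $\varepsilon$ | $O(\ln^{2d}(T/\varepsilon))$ suffice | 1 |
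| Any fixed orbitals, with double ionization | $cT$ necessary | 2 |
| Any time-dependent orbitals, with double ionization | $c(\ln T)^d$ necessary | 2 |
| Present basis, soft-Coulomb, any $N$ | $O((\ln T)^{d(2+\delta)})$ suffice | 3 |
| Present basis, ionized part of Coulomb helium | $O((\ln T)^{3(1+\delta)})$ suffice | 3 |

*TABLE I. Number of orbitals needed on $[0,T]$. Here $\delta>0$ is arbitrary. The precise conditions are given in Sec. IV.*

Section II sets up the equations of motion and the asymptotic channels. Section III introduces the basis, and Sec. IV contains the three results. Section V concludes. Technical estimates are derived in the appendices.

## II. THEORY

In atomic units, the normalized antisymmetric $N$-electron wave function obeys $i\partial_t\Psi=H(t)\Psi$, with

$$
H(t)=H+F(t)\cdot\sum_i x_i,\qquad H=\sum_i\frac{p_i^2}{2}+V,
$$

$$
V=-\sum_{i,a}Z_a\,w(x_i-R_a)+\sum_{i<j}w(x_i-x_j),\qquad w(x)=\frac1{\sqrt{x^2+s^2}}. \tag{1}
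$$

We consider the soft-Coulomb case ($s>0$, $d=1,2,3$) and the Coulomb case ($s=0$, $d=3$). In both, $V$ is bounded from the Sobolev space $H^1$ to $L^2$. The field $F$ is continuous, has arbitrary strength, and vanishes for $t\ge\tau$.

We write $U(t)$ for the exact propagator and $U_0(t)$ for the Volkov propagator ($V=0$), for any number of electrons. The latter is

$$
U_0(t)=e^{-itp^2/2}\,W(t), \tag{2}
$$

where $W(t)$ is a phase-space translation that is constant for $t\ge\tau$.

The constants $c,C>0$ may depend on the system, the pulse, and the state. They never depend on $t$, $T$, or the basis size.

### A. GAS scheme

Let $P(t)$ project onto $K$ linearly independent spatial orbitals. Let $\Pi(t)$ project onto the states with at most $m$ electrons outside them,

$$
\Pi=\mathbf 1\Big(\sum_i(1-P_i)\le m\Big),\qquad m=0\ \text{or}\ 1. \tag{3}
$$

For $m=1$ and constant $P$, this is CAS$^*(N,K)$ with a complete outer basis. For $m=0$ it is full CI in the active orbitals, with no outer grid.

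### B. Time propagation

The approximate wave function $u=\Pi u$ solves

$$
\Pi\,[i\partial_t-H(t)]\,u=0,\qquad u(0)=\Pi(0)\Psi(0). \tag{4}
$$

The orbitals are prescribed, so Eq. (4) is linear. A different initial vector, such as the variational ground state, adds its distance from $\Psi(0)$ to all upper bounds below.

Our orbitals are $C^1$ in time and lie in the domains of $p^2$ and $x$. Hence $i\dot\Pi-[H(t),\Pi]$ is bounded, and so is the derivative of $\tilde\Pi=U^\dagger\Pi U$. For $\tilde u=U^\dagger u$, Eq. (4) reads $\tilde\Pi\,\partial_t\tilde u=0$. It is solved by the norm-conserving equation $\partial_t\tilde u=[\partial_t\tilde\Pi,\tilde\Pi]\tilde u$.

For any trajectory $y=\Pi y$ with differentiable $\tilde y=U^\dagger y$, we have

$$
\tfrac12\partial_t\|\tilde u-\tilde y\|^2=-\mathrm{Re}\langle\tilde u-\tilde y|\tilde\Pi\,\partial_t\tilde y\rangle .
$$

This gives the standard comparison estimate (cf. Ref. [9])

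$$
\|u(t)-y(t)\|\le\|u(t_0)-y(t_0)\|+\int_{t_0}^t\big\|\Pi\,[i\partial_{t'}-H(t')]\,y\big\|\,dt'. \tag{5}
$$

### C. Asymptotic channels

We use the asymptotic completeness of long-range $N$-body systems [17–19] in the following form.

A channel $\alpha$ consists of a set $I$ of free electrons and a normalized antisymmetric eigenfunction $\varphi_\alpha$, with energy $e_\alpha$, of the remaining ion. The case $I=\emptyset$ describes the bound states of $H$. For $|I|=N$ we put $\varphi_\alpha=1$ and $e_\alpha=0$. By the virial theorem, clusters of free electrons have no bound states.

Let $Z_\alpha$ be the charge of the ion. The Dollard function [20]

$$
\Phi_\alpha(k)=-\sum_{i\in I}\frac{Z_\alpha}{|k_i|}+\sum_{i<j\in I}\frac1{|k_i-k_j|} \tag{6}
$$

is analytic on the open set $\Omega_\alpha$ where the $k_i$ are nonzero and distinct. For an amplitude $f$, with spin indices suppressed, define

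$$
z_\alpha[f](t)=e^{-ie_\alpha t}\,\varphi_\alpha\otimes e^{-itp^2/2}\chi(t),\qquad \hat\chi(t,k)=e^{-i\Phi_\alpha(k)\ln t}f(k). \tag{7}
$$

Completeness states that every solution is an orthogonal sum $\Psi=\sum_\alpha\Psi_\alpha$ of solutions with

$$
\lim_{t\to\infty}\|\Psi_\alpha(t)-z_\alpha[f_\alpha](t)\|=0,\qquad \|f_\alpha\|=\|\Psi_\alpha\|. \tag{8}
$$

We call a channel populated if $f_\alpha\ne0$. The sum of all $\Psi_\alpha$ with $|I|\ge2$ is denoted by $\Psi_Y$. Its squared norm $Y$ is the multiple-ionization probability.

## III. BASIS SETS

### A. Static and expanding orbitals

Let $\mathfrak h(n,\lambda)$ be spanned by the eigenfunctions of

$$
\mathcal N=\tfrac12\big(x^2/\lambda^2+\lambda^2p^2-d\big)
$$

with eigenvalue below $n$. Its dimension is at most $n^d$. We use $\mathfrak h(n,1)$ as a static set.

The *expanding orbitals* span $U_0(t)\,\mathfrak h(n,\lambda)$. They are known in closed form. Each is a polynomial times a chirped Gaussian of width $(\lambda^2+t^2/\lambda^2)^{1/2}$, centered on the classical trajectory in the field.

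### B. Truncation error

For $\nu=1,2$, let $r_{(\nu)}$ be the $\nu$th largest of the radii $|x_i|$. Let $\mathcal N_{(\nu)}$ be the $\nu$th largest of the commuting operators $\mathcal N_i$. For the active space $\mathfrak h(n,\lambda)$ we then have $1-\Pi=\mathbf 1(\mathcal N_{(m+1)}\ge n)$.

Appendix A shows that, for every many-electron function $\phi$,

$$
\|\mathbf 1(\mathcal N_{(\nu)}\ge n)\phi\|\le C\Big\|\mathbf 1\Big(r_{(\nu)}\ge\frac{\lambda\sqrt n}2\Big)\phi\Big\|+C\Big\|\mathbf 1\Big(|p|\ge\frac{\sqrt n}{2\lambda}\Big)\phi\Big\|+Ce^{-cn}\|\phi\|, \tag{9}
$$

where $|p|^2=\sum_ip_i^2$.

Let $P^\otimes$ project all electrons onto $\mathfrak h(n,\lambda)$. Since $\|p^2\phi\|\le C\|(1+\sum_i\mathcal N_i)\phi\|$ for $\lambda\ge1$, we also have

$$
\|(1-P^\otimes)\phi\|_{H^2}\le C\sum_{j\ge n}(j+1)\,\|\mathbf 1(\mathcal N_{(1)}\ge j)\phi\|. \tag{10}
$$

### C. Summary of the method

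For a final time $T$ and a fixed $\delta>0$, the modified scheme is as follows.

1. Put $\ell=\ln T$, $n=\lceil\ell^{1+\delta}\rceil$, and $\lambda=\sqrt\ell$.
2. Choose a static orbital space $\mathfrak s_T$ for the bound states of the system and its ions.
3. Take $\mathfrak s_T+U_0(t)\,\mathfrak h(n,\lambda)$ as the active space.
4. Solve Eq. (4), with $m=0$ or $m=1$.

The expanding orbitals require no knowledge of the solution.

## IV. CONVERGENCE ANALYSIS

### A. Fixed orbitals below the double-ionization threshold

Let $E^{(j)}$ be the bottom of the spectrum of the $j$-electron ion, with $E^{(0)}=0$. The threshold for $\nu$-fold ionization is $\Sigma_\nu=\min_{j\ge\nu}E^{(N-j)}$.

**Result 1.** *Consider the soft-Coulomb case, and let $\Psi(0)$ be a bound state with energy below $\Sigma_1$. Use CAS$^*$ with the active space $\mathfrak h(n,1)$. Fix $E<\Sigma_2$, and let $\rho(E)$ be the probability that the energy after the pulse exceeds $E$. There are $C,\gamma>0$ such that, for all $n\ge1$ and $t\ge0$,*

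$$
\|\Psi(t)-u(t)\|\le C(1+t)\,e^{-\gamma\sqrt n}+2\sqrt{\rho(E)}. \tag{11}
$$

Thus $K=O(\ln^{2d}(T/\varepsilon))$ orbitals reduce the first term to $\varepsilon$, however far the photoelectron travels.

To prove this, we first note that $\|\Pi H(t)(1-\Pi)\|\le Cn$. Indeed, $V$ is bounded, and $p^2P$ and $xP$ have norm $O(n)$. For any exact solution $\psi$, the trajectory $y=\Pi\psi$ satisfies

$$
\Pi[i\partial_t-H(t)]y=\Pi H(t)(1-\Pi)\psi .
$$

Equation (5) therefore gives

$$
\|u(t)-\Pi\psi(t)\|\le\|u(t_0)-\Pi\psi(t_0)\|+Cn\int_{t_0}^t\|(1-\Pi)\psi\|\,dt'. \tag{12}
$$

Appendix B shows that $X_E=\mathbf 1(H\le E)$ satisfies, for some $a,\kappa>0$,

$$
\|e^{a|p|}X_E\|<\infty\quad\text{for every }E,\qquad \|e^{\kappa r_{(\nu)}}X_E\|<\infty\quad\text{for }E<\Sigma_\nu. \tag{13}
$$

For $\nu=2$, this says that the second-outermost electron is exponentially localized in every state below $\Sigma_2$, continuum states included. The same appendix shows that $\Psi(t)$ has uniform exponential tails in position and momentum for $t\le\tau$.

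Equations (9) and (12) with $\psi=\Psi$ now prove Eq. (11) during the pulse. The factor $n$ is absorbed by decreasing $\gamma$.

For $t\ge\tau$, take $\psi=X_E\Psi$. Equations (9) and (13) give $\|(1-\Pi)\psi(t)\|\le Ce^{-\gamma\sqrt n}$ at all these times. We apply Eq. (12) from $t_0=\tau$. The norm $\|\Psi-\psi\|=\sqrt{\rho(E)}$ enters once at $\tau$ and once at $t$, which completes the proof.

### B. Lower bounds in the presence of double ionization

The next result applies to both potentials and to every choice of orbitals.

**Result 2.** *Let $0<\varepsilon<\sqrt Y$. There is $c>0$ such that the following holds for all large $T$. Suppose that the active space is spanned by $K_s$ fixed and $K_t$ arbitrary time-dependent orbitals, and that $\|(1-\Pi)\Psi\|\le\varepsilon$ on $[0,T]$. Then*

$$
\frac{K_s}{T}+\frac{K_t}{(\ln T)^d}\ge c. \tag{14}
$$

Since $\|\Psi-u\|\ge\|(1-\Pi)\Psi\|$, the original TD-GASCI needs $K\ge cT$. MCTDHF and its restricted variants need $K\ge c(\ln T)^d$. No fixed number of orbitals is sufficient for all times.

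For the proof, consider one state $z=z_\alpha[f]$ with $f\in C_c^\infty(\Omega_\alpha)$ and with electrons 1 and 2 free. At least one of these two must be active, so $\Pi\le P_1+P_2$. Write $P=P^s+P^\perp(t)$, where $P^s$ projects onto the fixed orbitals and $P^\perp$ has rank at most $K_t$. We estimate the two parts for electron 1. Electron 2 is treated identically.

*Time-dependent part.* Let $\gamma_1(t)$ be the spin-summed density operator of electron 1 in $z$. Then $\|P_1^\perp z\|^2\le K_t\|\gamma_1\|$. Up to a unitary transformation,

$$
\gamma_1=\int dk'\,A_{k'}A_{k'}^\dagger,\qquad A_{k'}(k_1,k_2)=e^{-i\Phi_\alpha(k_1,k_2,k')\ln t}f(k_1,k_2,k'),
$$

where $k'$ collects the other momenta and the spins.

Only the pair term contributes to the mixed Hessian $\partial_{k_1}\partial_{k_2}\Phi_\alpha$. Its eigenvalues are $-2|k_1-k_2|^{-3}$ (once) and $|k_1-k_2|^{-3}$ ($d-1$ times), so it is nonsingular.

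Hörmander's theorem [21] states that an integral operator on $L^2(\mathbb R^d)$ with kernel $e^{i\ell\Phi}f$ has norm $O(\ell^{-d/2})$ if $f\in C_c^\infty$ and the smooth real phase has a nonsingular mixed Hessian on the support of $f$. The bound is uniform in $k'$ by compactness. Hence

$$
\|P_1^\perp z(t)\|^2\le CK_t(\ln t)^{-d}. \tag{15}
$$

Physically, the long-range repulsion never stops entangling the two electrons.

*Fixed part.* Fix all variables except $k_1$, and put $b_t(k_1)=e^{-itk_1^2/2-i\Phi_\alpha\ln t}f$. For $t,t'\ge t_1$,

$$
\langle b_t|b_{t'}\rangle=\int dk_1\,|f|^2e^{i(t-t')(k_1^2/2+\beta\Phi_\alpha)},\qquad \beta=\frac{\ln(t/t')}{t-t'}\in(0,1/t_1].
$$

Since $k_1\neq0$ on the support of $f$, the phase has no stationary point once $t_1$ is large. Two integrations by parts bound the overlap by $C(1+|t-t'|)^{-2}$.

Schur's test then gives $\int_{t_1}^\infty|\langle g|b_t\rangle|^2dt\le C\|g\|^2$ for every fixed orbital $g$. Integrating over the other variables and summing over the fixed orbitals, we obtain

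$$
\int_{t_1}^\infty\|P_1^sz(t)\|^2dt\le CK_s. \tag{16}
$$

*Conclusion.* By Eq. (8), for any $\eta>0$ the state $\Psi_Y(t)$ is within $\eta$ of a finite sum of such $z$ at all large times. Denoting the average over $[T/2,T]$ by a bar, we get

$$
\Big(\overline{\|\Pi\Psi_Y\|^2}\Big)^{1/2}\le\eta+C_\eta\Big[\frac{K_s}T+\frac{K_t}{(\ln T)^d}\Big]^{1/2}. \tag{17}
$$

On the other hand, at every time,

$$
Y=\langle\Psi_Y|\Psi\rangle\le\|\Pi\Psi_Y\|+\varepsilon\sqrt Y .
$$

The choice $\eta=(Y-\varepsilon\sqrt Y)/2$ proves Eq. (14).

For $m=0$, Eq. (16) applies to every channel with a free electron. A fixed *total* basis, outer grid included, must therefore grow linearly with $T$ even for single ionization, if the outgoing wave function is to be retained.

### C. Expanding orbitals

We now turn to the main result. It uses two conditions on the bound states $\varphi_\alpha$ of the populated channels.

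- **(D)** Each $\varphi_\alpha$ decays exponentially.
- **(S)** Each $\varphi_\alpha$ is approximated by a full-CI vector $\varphi_\alpha^T$ built from $\mathfrak s_T$, with $\|\varphi_\alpha-\varphi^T_\alpha\|_{H^2}=o(1/T)$.

No uniformity in $\alpha$ is required. By the theorem of Froese and Herbst [22], (D) holds for every eigenvalue that does not coincide with a threshold, including embedded ones. Condition (S) involves no continuum dynamics.

**Result 3.** *For either potential, any $N$, and any initial state and pulse, assume (D) and (S). Assume also that the static and expanding orbitals are linearly independent at all times. Then the scheme of Sec. III C, which has $O((\ln T)^{d(1+\delta)})$ expanding orbitals, satisfies*

$$
\lim_{T\to\infty}\ \sup_{0\le t\le T}\|\Psi(t)-u(t)\|=0. \tag{18}
$$

The proof constructs a comparison trajectory for Eq. (5). All its electrons are active, so it covers both $m=0$ and $m=1$.

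*Step 1: a fixed interval $[0,t_0]$.* Both evolutions conserve the norm, so we may assume $\Psi(0)\in H^2$. In the velocity gauge, the Hamiltonian has the constant domain $H^2$ and is $C^1$ in time. It follows [23] that $\phi=U_0^\dagger\Psi$ is continuous in $H^2$ and $C^1$ in $L^2$, with $i\dot\phi=U_0^\dagger VU_0\phi$.

Let $J$ be a permutation-symmetric mollification followed by a smooth spatial cutoff. Then $g=J\phi$ is a $C^1$ trajectory of Schwartz functions, and

$$
[i\partial_t-H(t)]U_0g=iU_0(J-1)\dot\phi-VU_0(J-1)\phi .
$$

As $J\to1$, this residual and $g-\phi$ tend to zero uniformly on $[0,t_0]$.

Now fix $J$ and take $y=U_0P^\otimes g$, where $P^\otimes$ projects onto $\mathfrak h(n,\lambda)$. For $j\ge n$, both $\lambda\sqrt j$ and $\sqrt j/\lambda$ are at least $j^{\delta/(2+2\delta)}$. Equations (9) and (10) thus give $P^\otimes g\to g$ in $H^2$ and $P^\otimes\dot g\to\dot g$ in $L^2$, uniformly on the interval.

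Using Eq. (5), and taking first $T\to\infty$ and then $J\to1$, we find

$$
\sup_{t\le t_0}\|\Psi-u\|\to0\quad\text{for every fixed }t_0. \tag{19}
$$

*Step 2: the asymptotic trajectory.* Fix $\varepsilon>0$ and $1<\sigma<1+\delta/2$. Functions with compact support in $\Omega_\alpha$ that obey the Gevrey bounds

$$
|\partial^\beta f|\le C^{|\beta|+1}(\beta!)^\sigma \tag{20}
$$

are dense in $L^2$. By Eq. (8), we can choose finitely many populated channels, with amplitudes of this type, such that their antisymmetrized sum $z(t)$ is within $\varepsilon$ of $\Psi(t)$ at all large times.

Appendix C shows that, under (D),

$$
\|(i\partial_t-H)z_\alpha\|=O(t^{-7/4}). \tag{21}
$$

We can therefore fix $t_0\ge\max(\tau,2)$, independently of $T$, such that

$$
\sup_{t\ge t_0}\|\Psi-z\|\le\varepsilon,\qquad \int_{t_0}^\infty\|(i\partial_t-H)z\|\,dt\le\varepsilon. \tag{22}
$$

*Step 3: representation on $[t_0,T]$.* By Eqs. (2) and (7),

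$$
z_\alpha=e^{-ie_\alpha t}\varphi_\alpha\otimes U_0g_\alpha,\qquad g_\alpha(t)=W(\tau)^{-1}\chi(t).
$$

The functions $g_\alpha$ and $\dot g_\alpha$ have momenta in a fixed compact set. Appendix C also shows that

$$
\|\mathbf 1(|x|\ge r)g_\alpha\|+\|\mathbf 1(|x|\ge r)\dot g_\alpha\|\le Ct^C\exp(-cr^{1/\sigma}). \tag{23}
$$

This is the reason a small basis suffices: relative to free motion, the Coulomb tails displace the electrons only by a distance of order $\ln t$.

We insert Eq. (23) into Eqs. (9) and (10). The momentum term vanishes for large $T$, because $\sqrt n/\lambda\ge\ell^{\delta/2}$. Since $\lambda\sqrt n\ge\ell^{1+\delta/2}$, we obtain for $t_0\le t\le T$

$$
\|(1-P^\otimes)g_\alpha\|_{H^2}+\|(1-P^\otimes)\dot g_\alpha\|\le Ce^{C\ell-c\ell^{(1+\delta/2)/\sigma}}+Ce^{-c\ell^{1+\delta}}=o(1/T). \tag{24}
$$

Let $y$ be the antisymmetrized sum of the states

$$
y_\alpha=e^{-ie_\alpha t}\varphi_\alpha^T\otimes U_0P^\otimes g_\alpha .
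$$

Then $y=\Pi y$. The operator $i\partial_t-H$ cancels the free motion exactly, so for any time-independent $\varphi$ and any $g(t)$,

$$
\big\|(i\partial_t-H)\,e^{-ie_\alpha t}\varphi\otimes U_0g\big\|\le C\|\varphi\|_{H^2}\big(\|g\|_{H^2}+\|\dot g\|\big).
$$

By (S) and Eq. (24), both $y-z$ and $(i\partial_t-H)(y-z)$ are therefore $o(1/T)$, uniformly on $[t_0,T]$.

Equations (5), (19), and (22) now give $\|u-y\|\le2\varepsilon+o(1)$ on this interval. Hence $\|u-\Psi\|\le3\varepsilon+o(1)$. Since $\varepsilon$ was arbitrary, Eq. (18) follows.

Convergence in norm implies convergence of all bounded observables, including the joint momentum distributions of the photoelectrons. If $Y>0$ and the static set has size $o(T)$, Eq. (14) shows that the exponent $d$ cannot be lowered by any other time-dependent orbitals.

### D. Model atoms and molecules

For soft-Coulomb systems, choose

$$
\mathfrak s_T=\mathfrak h\big(\lceil\ell^{2+\delta}\rceil,1\big).
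$$

Condition (D) and the momentum bound in Eq. (13), applied to the ion, give exponential tails in both position and momentum. Equations (9) and (10) then yield

$$
\|(1-P^\otimes)\varphi_\alpha\|_{H^2}\le Ce^{-c\ell^{1+\delta/2}},
$$

which verifies (S). For $\lambda>1$ the two orbital sets have different Gaussian exponents and are linearly independent.

Under (D), Eq. (18) therefore holds with a total of

$$
K=O\big((\ln T)^{d(2+\delta)}\big) \tag{25}
$$

orbitals and no outer grid. This applies to the helium, beryllium, and lithium hydride models of Ref. [1]. Equivalently, $K$ orbitals are accurate up to the time $\exp(K^\theta)$ for any $\theta<1/(2d)$. When $Y>0$, fixed orbitals are accurate only up to times of order $K$.

The same arguments give the exact long-time error of the original scheme. Use CAS$^*$ with $\mathfrak s_T$ alone, and again assume (D). Then

$$
\lim_{T\to\infty}\overline{\|\Psi-u\|^2}=2Y. \tag{26}
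$$

To see this, apply the proof of Result 3 to $\Psi-\Psi_Y$, with two changes:

- In Step 1, expand the Schwartz trajectory $U_0g$ in static Hermite functions. This expansion converges in the Schwartz topology.
- In Step 3, leave the single free electron unprojected, as $m=1$ allows.

This part of the wave function then converges. The remaining part $u_Y$ of the calculation has norm $\|\Pi\Psi_Y(0)\|\to\sqrt Y$. By Eq. (17), its overlap with $\Psi_Y$ vanishes on average, which gives Eq. (26).

### E. Helium with Coulomb interactions

Consider a three-dimensional helium-like atom with $s=0$. Let $\Psi$ be the ionized part of the solution, that is, the solution whose two-electron bound states have been projected out after the pulse.

All populated channels then have a hydrogenic or fully stripped ion, so (D) holds. Choose as static orbitals the lowest hydrogenic shells, and let their number tend to infinity arbitrarily slowly. Condition (S) is then met with zero error for large $T$. A nonzero finite combination of hydrogenic functions has no Gaussian decay, so the two sets are independent.

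Equation (18) thus holds without further assumptions, with

$$
K=O\big((\ln T)^{3(1+\delta)}\big). \tag{27}
$$

For $Y>0$, Result 2 requires $K\ge c(\ln T)^3$ of any orbitals. The exponent 3 is therefore sharp for the total basis.

## V. CONCLUSIONS AND OUTLOOK

We have shown that TD-GASCI with fixed oscillator orbitals converges root-exponentially for soft-Coulomb systems below the double-ionization threshold. When double ionization occurs, every fixed active space must grow linearly with the propagation time. A static set for the bound states, supplemented by freely expanding orbitals, reduces this growth to a power of the logarithm and includes all multiple continua. The equations remain linear, and no orbital optimization can improve the exponent for the continuum.

The results have the following limits.

- Result 3 is asymptotic. It gives no rate, because asymptotic completeness does not say how soon the dynamics reaches its asymptotic form.
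- For soft-Coulomb systems, the exponent of the total basis is only confined to the range from $d$ to $2d$.
- For Coulomb systems with populated many-electron bound states, Result 3 holds, but the cusps prevent us from giving a polylogarithmic bound on the static set.
- We have counted orbitals, not time steps, and have not analyzed the conditioning of the overlap matrix.

We have performed no simulations, and the lithium hydride emission asymmetry of Ref. [1] has not been recomputed. A numerical test on that model is the natural next step.

## APPENDIX A: PHASE-SPACE ESTIMATE

We prove Eq. (9). By scaling we may take $\lambda=1$, and we normalize $\phi$. Let $(\xi,\eta)$ be distributed according to the Husimi function of $\phi$. Then $\xi$ and $\eta$ have the position and momentum distributions of $\phi$, each convolved with a Gaussian of variance $1/2$ per coordinate.

Let $\mathcal E$ be the event that at least $\nu$ electrons have $(\xi_i^2+\eta_i^2)/2\ge n$. Its probability is the expectation value of a positive operator. This operator is diagonal in the product Hermite basis, because $\mathcal E$ is invariant under rotations in each phase plane.

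In a basis state with $\mathcal N_i=m_i$, the variables $(\xi_i^2+\eta_i^2)/2$ are independent and gamma distributed with shape $m_i+d$. Their medians are at least $m_i$. Hence

$$
\|\mathbf 1(\mathcal N_{(\nu)}\ge n)\phi\|^2\le2^\nu\,\mathrm{Prob}(\mathcal E).
$$

On $\mathcal E$, either $|\eta|\ge\sqrt n$ or $r_{(\nu)}(\xi)\ge\sqrt n$. Both functions are 1-Lipschitz, and the Gaussian displacement exceeds $\sqrt n/2$ with probability at most $Ce^{-cn}$. This proves Eq. (9).

## APPENDIX B: LOCALIZATION FOR SOFT-COULOMB SYSTEMS

### 1. Momentum

The Fourier transform of $w$ is integrable and decays as $e^{-s|q|}$ up to powers. Thus

$$
V(x)=\int e^{iq\cdot x}d\mu(q),\qquad M=\int e^{a|q|}\,d|\mu|(q)<\infty\quad\text{for }0<a<s/\sqrt2 .
$$

It follows that $\|e^{a'|p|}Ve^{-a'|p|}\|\le M$ for $0\le a'\le a$.

Expand $e^{-H}$ in its Dyson series and insert the weight $e^{\beta a|p|}$ at imaginary time $\beta$. A free step of length $\Delta\beta$ contributes at most $e^{a^2\Delta\beta/2}$. Therefore

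$$
\|e^{a|p|}e^{-H}\|\le e^{a^2/2+M}.
$$

The first bound in Eq. (13) follows from $X_E=e^{-H}(e^HX_E)$.

### 2. Position

The argument adapts the localization proofs for spectral subspaces in Refs. [24,25]. Choose smooth functions with $c_R^2+s_R^2=1$, where $c_R=1$ for $|x|\le R/2$ and $c_R=0$ for $|x|\ge R$. The products

$$
J_I=\prod_{i\in I}s_R(x_i)\prod_{i\notin I}c_R(x_i)
$$

form a quadratic partition of unity with localization error $O(R^{-2})$.

In the term $J_I\phi$, drop the kinetic energy and the repulsion of the electrons in $I$. Their attraction to the nuclei is $O(1/R)$, and $J_I\phi$ is antisymmetric in the other electrons. Its energy is therefore at least $E^{(N-|I|)}-O(1/R)$.

All terms with $|I|<\nu$ are supported where $\Theta=\mathbf 1(r_{(\nu)}\le R)$ equals one. For a suitable constant $C_0$, we conclude that on antisymmetric states

$$
\tilde H=H+C_0\Theta\ge\Sigma_\nu-O(1/R).
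$$

Choose $R$ and $\kappa>0$ such that $\Delta=\inf\tilde H-\kappa^2/2-E>0$. Differentiating $e^{-\beta\tilde H}e^{\beta H}X_E$ with respect to $\beta$ gives

$$
X_E=C_0\int_0^\infty e^{-\beta\tilde H}\,\Theta\,e^{\beta H}X_E\,d\beta .
$$

Let $h=\kappa\min(r_{(\nu)},L)$, so that $|\nabla h|\le\kappa$. The real part of the quadratic form of $e^h\tilde He^{-h}$ is $\tilde H-|\nabla h|^2/2$. Hence $\|e^he^{-\beta\tilde H}e^{-h}\|\le e^{-\beta(E+\Delta)}$, and

$$
\|e^hX_E\|\le C_0e^{\kappa R}/\Delta .
$$

Letting $L\to\infty$ proves the second bound in Eq. (13).

### 3. During the pulse

Let $\|\phi\|_b^2$ be the mean of $e^{2b|(\xi,\eta)|}$ under the Husimi function of $\phi$. Equation (13) with $\nu=1$ gives $\|\Psi(0)\|_b<\infty$ for small $b$.

The function $\phi=U_0^\dagger\Psi$ obeys

$$
i\dot\phi=\int d\mu(q)\,U_0^\dagger e^{iq\cdot x}U_0\,\phi .
$$

Each operator in the integral is a phase-space translation of length $|q|\sqrt{1+t^2}$. It increases $\|\cdot\|_b$ by at most the factor $e^{b|q|\sqrt{1+t^2}}$. For $b\sqrt{1+\tau^2}\le a$, the Dyson series therefore gives

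$$
\|\phi(t)\|_b\le e^{Mt}\|\Psi(0)\|_b,\qquad t\le\tau .
$$

Up to bounded shifts, position and momentum in $\Psi(t)$ are distributed as $x+tp$ and $p$ in $\phi(t)$. The corresponding Husimi marginals are these distributions convolved with Gaussians. Both distributions thus have uniformly bounded exponential moments on $[0,\tau]$.

## APPENDIX C: ESTIMATES FOR THE CHANNEL STATES

### 1. Residual

This is the standard estimate behind the Dollard construction [19,20]. Let $x$ and $p$ refer to the free electrons, and let $x'$ denote the ionic coordinates. If $V_I$ collects all potential terms that involve a free electron, then

$$
(i\partial_t-H)z_\alpha=[\Phi_\alpha(p)/t-V_I]\,z_\alpha .
$$

Choose $B\in C_c^\infty(\Omega_\alpha)$ equal to one near the support of $f$. By nonstationary phase, $[1-B(x/t)]z_\alpha$ decays in $H^2$ faster than any power of $t$. By (D) and the eigenvalue equation, so does a smooth restriction of $z_\alpha$ to $|x'|\ge t^{1/4}$.

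In the remaining region, all distances that enter $V_I$ exceed $ct$. A Taylor expansion gives $V_I=\Phi_\alpha(x/t)/t+O(t^{-7/4})$. With $G=B\Phi_\alpha$, the residual is therefore

$$
t^{-1}[G(p)-G(x/t)]\,z_\alpha+O(t^{-7/4}).
$$

Expand $G$ in a Fourier integral and use

$$
e^{iq\cdot x/t}=e^{iq\cdot p}\,e^{iq\cdot(x-tp)/t}\,e^{-iq^2/2t}.
$$

This yields

$$
\|[G(p)-G(x/t)]z_\alpha\|\le\frac Ct\big(\|(x-tp)z_\alpha\|+\|z_\alpha\|\big).
$$

Finally, $\|(x-tp)z_\alpha\|=\|\nabla_k\hat\chi\|=O(\ln t)$, which proves Eq. (21).

### 2. Tails

The function $\Phi_\alpha$ is analytic and bounded in a complex neighborhood of the support of $f$. Cauchy's estimates give

$$
|\partial^\beta e^{-i\Phi_\alpha\ln t}|\le t^C\,C^{|\beta|}\,\beta!\qquad(t\ge2).
$$

Combining this with Eq. (20) by the Leibniz rule, we find for every Cartesian coordinate $x_\mu$ and every integer $j\ge0$

$$
\|x_\mu^j\chi\|\le t^C\,C^{j+1}(j!)^\sigma .
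$$

Chebyshev's inequality, with $j$ a small multiple of $r^{1/\sigma}$, gives the bound in Eq. (23) for $\chi$.

The time derivative $\dot\chi$ has the same form, with $f$ replaced by $-i\Phi_\alpha f/t$. The fixed translation $W(\tau)^{-1}$ changes only the constants. This proves Eq. (23).
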